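\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand\Dx{D_x}
\newcommand\Dt{D_t}
\newcommand\Dxi{D_x^{-1}}
\newcommand\DD{\mathcal{D}}
\newcommand\Hop{\mathfrak{H}}
\newcommand\Iop{\mathfrak{I}}
\newcommand\cu{\varkappa}
\newcommand\uu{\mathbf{u}}
\newcommand\vh{\mathbf{h}}
\newcommand\Frame[1]{\mathbf{e}_{#1}}
\newcommand\orth[1]{\mathfrak{o}_{#1}}
\newcommand\gk{\mathfrak{g}_{\cu}}
\newcommand\MM{\mathsf{M}}
\newcommand\R{\mathbb{R}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}
\title{Curve Flows and Hereditary Operators in\\
\(n\)-dimensional Riemannian Geometry: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
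In this paper we give a short proof of the theorem of Sanders and Wang on
curves moving without stretching in a space of constant curvature. It states
that the natural curvatures obey \(\uu_t=(\Re-\cu)\vh\), where \(\Re\) is
hereditary and is the product of a Hamiltonian and a symplectic operator.
We use the fact that the commutator of two such flows is again such a flow.
This is an identity of degree one in the curvature \(\cu\), and its two
coefficients together say that \(\Re\) is hereditary. The same fact, applied
to the rotation of the frame alone, gives the Jacobi identity. The Fr\'echet
derivative of \(\Re\) is never computed.
\end{abstract}

\section{Introduction}
Since Hasimoto's work on vortex filaments \cite{Has72}, many soliton equations
have been recognized as equations for the curvatures of a moving curve.
Doliwa and Santini \cite{DS94} studied curves on spheres and related the radius
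of the sphere to the spectral parameter. Langer and Perline \cite{LP00} obtained
a vector modified Korteweg--de Vries (mKdV) equation by working in the natural
frame of Bishop \cite{Bis75}.

The Hamiltonian structures behind such flows were found in
three-dimensional spaces of constant curvature by Mar\'\i\ Beffa, Sanders and
Wang \cite{MSW02}. Sanders and Wang then treated arbitrary dimension. Their main
result \cite[Theorem 2]{SW03}, restated as Theorem \ref{Main} below, extracts
from the structure equations a symplectic operator \(\Iop\), a Hamiltonian
operator \(\Hop\) and a hereditary operator \(\Re=\Hop\Iop\).

In \cite{SW03} these three properties are verified separately, without further
use of the geometry. For \(\Hop\) a Schouten bracket is evaluated in a basis of
the orthogonal algebra. For \(\Re\) the defining identity is expanded into
terms of degree one and three in the curvatures; the first group is displayed
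and the second is left to the reader. Anco \cite{Anc08} extended the theorem to
symmetric spaces by developing biHamiltonian theory for Lie algebra valued
variables. Closely related Poisson operators occur in the work of Terng and
Thorbergsson \cite{TT01}. Mar\'\i\ Beffa \cite{MB04} explained the Poisson
brackets of Riemannian curves as reductions of the Kac--Moody bracket, and a
general reduction theorem for nonlocal brackets is proved in \cite{DKV14}.

Our aim is to obtain the whole theorem from the structure equations, with no
multivector calculus, no reduction theorem and no inverse of \(\Iop\) or
\(\Hop\). The proof has two ingredients.

The first is that the commutator of two motions of a curve is a motion of the
curve. For normal velocities \(a\) and \(b\) this means that
\begin{equation}\label{key}
\Re'[(\Re-\cu)a]\,b-\Re'[(\Re-\cu)b]\,a=(\Re-\cu)\,c
\end{equation}
for some normal velocity \(c\), the prime denoting the Fr\'echet derivative.

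The second is that \(c\) does not depend on \(\cu\), because the curvature
enters the commutator of two infinitesimal isometries only through its
rotational part. Comparing the coefficients of \(\cu^0\) and \(\cu^1\) in
(\ref{key}) and eliminating \(c\), one arrives at the definition of a
hereditary operator.

Several parts of this argument have antecedents. The commutator formula
(Lemma \ref{Comm}) is standard for zero curvature representations, cf.\ Ma
\cite{Ma93}, and for curves in two-dimensional space forms the corresponding
Lie algebra was studied by del Amor, Gim\'enez and Lucas \cite{AGL14}. The idea
of deducing the hereditary property from a linear problem with a parameter
goes back at least to Fokas and Anderson \cite{FA82}. Closest to our method is
that of Zhang and Chen \cite{ZC02}, see also \cite[Section 3.4]{ZC10}, who
deduce it for lattice equations from zero curvature representations depending
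on a spectral parameter. What we add is that the structure equations of the
curve are already a representation of this kind, with parameter \(\cu\) and
with \(c\) visibly independent of it, and that the same commutator formula
settles the Jacobi identity for \(\Hop\). The derivation of the flow and the
short check that \(\Iop\) is symplectic are, up to notation, those of
\cite{SW03}. None of the results just quoted is used in the proofs.

In section \ref{SecFrame} we write down the structure equations and solve them.
In section \ref{SecComm} we prove the commutator formula. The theorem is stated
and proved in section \ref{SecMain}, with the properties of the three operators
collected in Appendix \ref{OpProof}. The generalized Hasimoto transformation
and the Lax pair of \cite{SW03} are not part of this theorem and are not
discussed here.

\section{Moving frame and structure equations}\label{SecFrame}
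For column vectors we write \(a\wedge b=ab^\intercal-ba^\intercal\). For
\(\cu\in\R\) and \(n\geq2\), let \(\gk\) be the space of matrices
\[
\begin{pmatrix}0&\tau^\intercal\\ \cu\tau&\omega\end{pmatrix},
\qquad
\tau=\begin{pmatrix}\alpha\\ a\end{pmatrix}\in\R^n,\qquad
\omega=\begin{pmatrix}0&p^\intercal\\ -p&W\end{pmatrix}\in\orth{n},
\]
where \(\alpha\in\R\), \(a,p\in\R^{n-1}\) and \(W\in\orth{n-1}\). We abbreviate
\(\omega\) to \((p,W)\) and the whole matrix to \((\alpha,a,p,W)\). Block
multiplication shows that \(\gk\) is a Lie algebra, in which the commutator of
two elements has
\begin{equation}\label{brg}
\tau=\omega_1\tau_2-\omega_2\tau_1,\qquad
\omega=[\omega_1,\omega_2]+\cu\,\tau_1\wedge\tau_2 .
\end{equation}
The same formula, one dimension lower and with \(\cu=-1\), is the commutator
in \(\orth{n}\):
\begin{equation}\label{bro}
[(p,V),(q,W)]=(Vq-Wp,\ [V,W]-p\wedge q).
\end{equation}

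Let \(\gamma(x,t)\) be a family of curves in an \(n\)-dimensional Riemannian
manifold \(\MM\), with an orthonormal frame \(\Frame{1},\dots,\Frame{n}\) along
it. We define \(L\in\gk\) by
\[
\gamma_x=\sum_i(\tau_L)_i\,\Frame{i},\qquad
\nabla_x\Frame{i}=\sum_j(\omega_L)_{ij}\,\Frame{j},
\]
and \(M\in\gk\) in the same way with \(t\) in place of \(x\). We assume that
\(\MM\) has constant curvature \(\cu\) in the sign convention of \cite{SW03},
that is,
\[
[\nabla_x,\nabla_t]\,\Frame{i}
=\cu\bigl(\ip{\gamma_x}{\Frame{i}}\gamma_t-\ip{\gamma_t}{\Frame{i}}\gamma_x\bigr);
\]
the usual sectional curvature is \(-\cu\). In the frame, the identity
\(\nabla_t\gamma_x=\nabla_x\gamma_t\) and this curvature condition read
\begin{align*}
\Dt\tau_L&=\Dx\tau_M+\omega_M\tau_L-\omega_L\tau_M,\\
\Dt\omega_L&=\Dx\omega_M+[\omega_M,\omega_L]+\cu\,\tau_M\wedge\tau_L .
\end{align*}
By (\ref{brg}) they combine to
\begin{equation}\label{structure}
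\Dt L=\DD M,\qquad\text{where}\quad \DD M=\Dx M+[M,L].
\end{equation}

Now let \(x\) be arc length for every \(t\) and let the frame be the
\emph{natural} one. By definition this means that \(L=(1,0,\uu,0)\), and the
entries of \(\uu\in\R^{n-1}\) are the natural curvatures. We shall also use
\(\DD\) in the Lie algebra \(\orth{n}\), where \(L\) stands for \((\uu,0)\).
From (\ref{bro}) and (\ref{brg}) we find in the two cases
\begin{align}
\DD(p,W)&=(\Dx p+W\uu,\ \ \Dx W-p\wedge\uu),\label{Do}\\
\DD(\alpha,a,p,W)&=(\Dx\alpha-\ip{\uu}{a},\ \ \Dx a+\alpha\uu-p,\nonumber\\
&\qquad\qquad \Dx p+W\uu-\cu a,\ \ \Dx W-p\wedge\uu).\label{Dg}
\end{align}

As in \cite{SW03}, we work in the formal calculus in which integration
constants are zero, so that \(\Dx\Dxi=\Dxi\Dx=1\); see Remarks \ref{Const} and
\ref{Model}. We write \(F'[v]\) for the Fr\'echet derivative of \(F\) with
respect to \(\uu\) in the direction \(v\). It obeys the Leibniz rule and
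commutes with \(\Dx\) and \(\Dxi\). Put
\begin{gather*}
\alpha_a=\Dxi\ip{\uu}{a},\qquad W_p=\Dxi(p\wedge\uu),\\
\Iop a=\Dx a+\alpha_a\uu,\qquad \Hop p=\Dx p+W_p\uu,\qquad \Re=\Hop\Iop .
\end{gather*}
None of these involves \(\cu\).

In either Lie algebra, we say that \(M\) \emph{generates} the vector \(K\) if
\[
\DD M=L'[K].
\]
This is equation (\ref{structure}) with \(\uu_t=K\).

\begin{lemma}\label{Solve}
\begin{enumerate}
\item[(i)] In \(\orth{n}\), the element \((p,W)\) generates \(K\) if and only if
\(W=W_p\) and \(K=\Hop p\).
\item[(ii)] In \(\gk\), the element \((\alpha,a,p,W)\) generates \(K\) if and
only if \(\alpha=\alpha_a\), \(p=\Iop a\), \(W=W_p\) and \(K=(\Re-\cu)a\).
\end{enumerate}
\end{lemma}
\begin{proof}
Equate (\ref{Do}) to \((K,0)\) and (\ref{Dg}) to \((0,0,K,0)\).
\end{proof}

\section{Commutator of two flows}\label{SecComm}
The following lemma holds both in \(\orth{n}\) and in \(\gk\).

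\begin{lemma}\label{Comm}
If \(M_1\) generates \(K_1\) and \(M_2\) generates \(K_2\), then
\[
M_3=M_2'[K_1]-M_1'[K_2]-[M_1,M_2]
\]
generates \(K_3=K_2'[K_1]-K_1'[K_2]\).
\end{lemma}
\begin{proof}
Differentiate \(L'[K_2]=\Dx M_2+[M_2,L]\) in the direction \(K_1\). Since \(L\)
is affine in \(\uu\) and \(L'[K_1]=\DD M_1\), we get
\[
L'\bigl[K_2'[K_1]\bigr]=\DD\bigl(M_2'[K_1]\bigr)-[\DD M_1,M_2].
\]
Subtracting the same equation with the indices exchanged gives
\[
L'[K_3]=\DD\bigl(M_2'[K_1]-M_1'[K_2]\bigr)-[\DD M_1,M_2]-[M_1,\DD M_2].
\]
The right hand side is \(\DD M_3\), because \(\DD\) is a derivation of the
commutator.
\end{proof}

\section{The hereditary operator of a moving curve}\label{SecMain}
We first recall the definitions, cf.\ \cite{FF81,Dor93,Olv93}. The letters
\(a,b,c,p,q,r\) in them denote arbitrary test vectors, independent of \(\uu\).
The sign \(\equiv\) means equality up to integration by parts, that is, up to
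the rule \((\Dx f)g\equiv-f\Dx g\), or equivalently
\((\Dxi f)g\equiv-f\Dxi g\). An operator \(A\) is \emph{skew} if
\(\ip{Aa}{b}\equiv-\ip{Ab}{a}\). A skew operator \(\Iop\) is
\emph{symplectic}, and a skew operator \(\Hop\) is \emph{Hamiltonian} (or
\emph{cosymplectic}), if respectively
\begin{gather}
\ip{\Iop'[a]b}{c}+\ip{\Iop'[b]c}{a}+\ip{\Iop'[c]a}{b}\equiv0,\label{closed}\\
\ip{\Hop'[\Hop p]q}{r}+\ip{\Hop'[\Hop q]r}{p}+\ip{\Hop'[\Hop r]p}{q}\equiv0.
\label{Jacobi}
\end{gather}
An operator \(\Re\) is \emph{hereditary} if
\begin{equation}\label{hered}
\Re'[\Re a]b-\Re'[\Re b]a=\Re\bigl(\Re'[a]b-\Re'[b]a\bigr).
\end{equation}
Finally, \(J_{ij}\), \(1\leq i<j\leq n-1\), is the basis of \(\orth{n-1}\) given
by \((J_{ij})_{kl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}\).

\begin{theorem}[Sanders and Wang]\label{Main}
Let \(\MM\) be an \(n\)-dimensional Riemannian manifold of constant curvature
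\(\cu\). Suppose that a curve in \(\MM\), with natural frame
\(\Frame{1},\dots,\Frame{n}\) and natural curvatures \(\uu\), moves according to
\[
\gamma_t=\sum_{l=1}^n h^{(l)}\Frame{l},
\]
the \(h^{(l)}\) being smooth functions of \(\uu\) and its \(x\)-derivatives, and
that \(x\) remains arc length during the motion. Then
\[
\uu_t=\Re\vh-\cu\vh,\qquad \vh=(h^{(2)},\dots,h^{(n)})^\intercal,
\]
where
\begin{equation}\label{Rop}
\Re=\Dx^2+\ip{\uu}{\uu}+\uu_x\Dxi\ip{\uu}{\cdot\,}
-\sum_{i<j}J_{ij}\uu\,\Dxi\ip{J_{ij}\uu_x}{\cdot\,}.
\end{equation}
This operator is hereditary. It factors as \(\Re=\Hop\Iop\), where
\begin{equation}\label{HIop}
\Iop=\Dx+\uu\Dxi\uu^\intercal,\qquad
\Hop=\Dx+\sum_{i<j}J_{ij}\uu\,\Dxi(J_{ij}\uu)^\intercal
\end{equation}
are symplectic and Hamiltonian, respectively.
\end{theorem}
\begin{proof}
Let \(\Iop\), \(\Hop\) and \(\Re=\Hop\Iop\) be the operators of section
\ref{SecFrame}. By (\ref{structure}), the matrix \(M=(h^{(1)},\vh,p,W)\) of the
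motion generates \(\uu_t\). Hence \(\uu_t=(\Re-\cu)\vh\) by Lemma
\ref{Solve}(ii).

Next we check the explicit formulas. Since
\(\ip{J_{ij}v}{p}=(p\wedge v)_{ij}\), we have
\begin{equation}\label{Jsum}
\sum_{i<j}J_{ij}\uu\,\Dxi\ip{J_{ij}v}{p}=\bigl(\Dxi(p\wedge v)\bigr)\uu .
\end{equation}
The case \(v=\uu\) gives (\ref{HIop}). Moreover \(\uu\wedge\uu=0\), so that
\[
W_{\Iop a}=\Dxi(a_x\wedge\uu)=a\wedge\uu-\Dxi(a\wedge\uu_x),
\]
and therefore
\begin{align*}
\Hop\Iop a&=a_{xx}+\ip{\uu}{a}\uu+\alpha_a\uu_x+(a\wedge\uu)\uu
-\bigl(\Dxi(a\wedge\uu_x)\bigr)\uu\\
&=a_{xx}+\ip{\uu}{\uu}a+\alpha_a\uu_x-\bigl(\Dxi(a\wedge\uu_x)\bigr)\uu .
\end{align*}
By (\ref{Jsum}) with \(v=\uu_x\), this is (\ref{Rop}). The remaining assertions
are Propositions \ref{Symp}, \ref{Ham} and \ref{Her} in Appendix \ref{OpProof}.
\end{proof}

\begin{Remark}\label{Const}
Nonzero integration constants \(\alpha_0\) and \(W_0\) in Lemma \ref{Solve}(ii)
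would add \(\alpha_0\uu_x+W_0\uu\) to \(\uu_t\). These terms correspond to
sliding the origin of arc length and to rotating the normal vectors by a matrix
independent of \(x\), which is the freedom present in the choice of \(x\) and
of the natural frame.
\end{Remark}

\begin{Remark}\label{Model}
The formal rules can be realized by functions. If the test vectors vanish for
\(x\) near \(-\infty\) and \(\Dxi=\int_{-\infty}^x\), then all equalities in
Appendix \ref{OpProof} hold literally, for every smooth \(\uu\). To realize
\(\equiv\) in (\ref{closed}) and (\ref{Jacobi}) as well, take \(\uu\) of period
\(1\) and complex test vectors with \(a(x+1)=\zeta a(x)\), where
\(\zeta=e^{2\pi i/3}\), extending the inner product bilinearly. We apply
\(\Dxi\) only to expressions of degree one or two in the test vectors, and
\(\Dx\) is bijective on smooth functions with multiplier \(\zeta\) or
\(\zeta^2\). Expressions of degree three are periodic, so they can be
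integrated by parts over \([0,1]\) without boundary terms.
\end{Remark}

As in \cite{SW03}, the theorem has the following consequence.

\begin{corollary}
The vector mKdV equation \(\uu_t=\uu_{xxx}+\frac32\ip{\uu}{\uu}\uu_x\) admits
\(\Re\) as a recursion operator.
\end{corollary}
\begin{proof}
By (\ref{Rop}) the equation is \(\uu_t=\Re\uu_x\). In terms of the Lie
derivative \(\mathcal{L}_K\Re=\Re'[K]-K'\Re+\Re K'\), identity (\ref{hered})
reads \(\mathcal{L}_{\Re K}\Re=\Re\,\mathcal{L}_K\Re\). As \(\Re\) does not
depend explicitly on \(x\), we have \(\mathcal{L}_{\uu_x}\Re=0\), and hence
\(\mathcal{L}_{\Re\uu_x}\Re=0\).
\end{proof}

\appendix
\section{Properties of the three operators}\label{OpProof}

\begin{proposition}\label{Symp}
\(\Iop\) is symplectic.
\end{proposition}
\begin{proof}
It is skew, since \(\ip{\Iop a}{b}=\ip{\Dx a}{b}+\alpha_a\Dx\alpha_b\).
Furthermore
\[
\ip{\Iop'[a]b}{c}=\alpha_b\ip{a}{c}+\ip{\uu}{c}\,\Dxi\ip{a}{b}
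\equiv\alpha_b\ip{c}{a}-\alpha_c\ip{a}{b}.
\]
The last two products are cyclic permutations of each other, so (\ref{closed})
holds.
\end{proof}

\begin{proposition}\label{Ham}
\(\Hop\) is Hamiltonian.
\end{proposition}
\begin{proof}
For an antisymmetric matrix \(A\) one has
\(\ip{Av}{q}=\sum_{i<j}A_{ij}(q\wedge v)_{ij}\). One integration by parts
therefore gives
\[
\bigl\langle\bigl(\Dxi(p\wedge v)\bigr)\uu,\,q\bigr\rangle\equiv-\ip{W_qv}{p}.
\]
For \(v=\uu\) this shows that \(\Hop\) is skew. Applied to
\(\Hop'[v]p=W_pv+\bigl(\Dxi(p\wedge v)\bigr)\uu\), it gives
\begin{equation}\label{adj}
\ip{\Hop'[v]p}{q}\equiv\ip{v}{s},\qquad s=W_qp-W_pq .
\end{equation}
In particular \(\Hop'[v]\) is skew.

Now apply Lemma \ref{Comm} in \(\orth{n}\) to \(M_1=(p,W_p)\) and
\(M_2=(q,W_q)\), which generate \(\Hop p\) and \(\Hop q\). Since \(p\) and \(q\)
do not depend on \(\uu\), the first component of \(M_3\) is that of
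\(-[M_1,M_2]\), and by (\ref{bro}) this is the same vector \(s\). Lemma
\ref{Solve}(i), applied to \(M_3\), now says that
\[
\Hop'[\Hop p]q-\Hop'[\Hop q]p=\Hop s .
\]
So, up to integration by parts, the first two terms of (\ref{Jacobi}) add up to
\(\ip{\Hop s}{r}\), while the third is \(\ip{\Hop r}{s}\) by (\ref{adj}). These
cancel because \(\Hop\) is skew.
\end{proof}

\begin{proposition}\label{Her}
\(\Re\) is hereditary.
\end{proposition}
\begin{proof}
Fix test vectors \(a,b\), and let \(\cu\) be any real number. Apply Lemma
\ref{Comm} in \(\gk\) to
\[
M_1=(\alpha_a,a,\Iop a,W_{\Iop a}),\qquad M_2=(\alpha_b,b,\Iop b,W_{\Iop b}),
\]
which generate \((\Re-\cu)a\) and \((\Re-\cu)b\). Their parts
\(\tau_1,\omega_1,\tau_2,\omega_2\) do not involve \(\cu\). Since \(a\) and
\(b\) do not depend on \(\uu\), the second component \(c\) of \(M_3\) is that of
\(-[M_1,M_2]\). By (\ref{brg}) it consists of the last \(n-1\) entries of
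\(\omega_2\tau_1-\omega_1\tau_2\), so it does not involve \(\cu\) either. Lemma
\ref{Solve}(ii), applied to \(M_3\), now says that
\[
\Re'[(\Re-\cu)a]\,b-\Re'[(\Re-\cu)b]\,a=(\Re-\cu)\,c .
\]
This holds for every \(\cu\). Comparing coefficients, we obtain
\[
\Re'[a]b-\Re'[b]a=c,\qquad \Re'[\Re a]b-\Re'[\Re b]a=\Re c,
\]
and (\ref{hered}) follows.
\end{proof}

\begin{thebibliography}{MSW02}

\bibitem[AGL14]{AGL14}
J.~del Amor, \'A.~Gim\'enez and P.~Lucas.
A Lie algebra structure on variation vector fields along curves in
\(2\)-dimensional space forms. arXiv:1404.0524, 2014.

\bibitem[Anc08]{Anc08}
S.~C. Anco.
Group-invariant soliton equations and bi-Hamiltonian geometric curve flows in
Riemannian symmetric spaces.
\emph{J. Geom. Phys.}, 58:1--37, 2008. arXiv:nlin/0703041.

\bibitem[Bis75]{Bis75}
R.~L. Bishop.
There is more than one way to frame a curve.
\emph{Amer. Math. Monthly}, 82:246--251, 1975.

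\bibitem[DKV14]{DKV14}
A.~De Sole, V.~G. Kac and D.~Valeri.
Dirac reduction for Poisson vertex algebras.
\emph{Comm. Math. Phys.}, 331:1155--1190, 2014. arXiv:1306.6589.

\bibitem[Dor93]{Dor93}
I.~Dorfman.
\emph{Dirac Structures and Integrability of Nonlinear Evolution Equations}.
Wiley, Chichester, 1993.

\bibitem[DS94]{DS94}
A.~Doliwa and P.~M. Santini.
An elementary geometric characterization of the integrable motions of a curve.
\emph{Phys. Lett. A}, 185:373--384, 1994.

\bibitem[FA82]{FA82}
A.~S. Fokas and R.~L. Anderson.
On the use of isospectral eigenvalue problems for obtaining hereditary
symmetries for Hamiltonian systems.
\emph{J. Math. Phys.}, 23:1066--1073, 1982.

\bibitem[FF81]{FF81}
B.~Fuchssteiner and A.~S. Fokas.
Symplectic structures, their B\"acklund transformations and hereditary
symmetries. \emph{Physica D}, 4:47--66, 1981.

\bibitem[Has72]{Has72}
H.~Hasimoto.
A soliton on a vortex filament.
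\emph{J. Fluid Mech.}, 51:477--485, 1972.

\bibitem[LP00]{LP00}
J.~Langer and R.~Perline.
Geometric realizations of Fordy--Kulish nonlinear Schr\"odinger systems.
\emph{Pacific J. Math.}, 195:157--178, 2000.

\bibitem[Ma93]{Ma93}
W.-X. Ma.
The algebraic structure of zero curvature representations and application to
coupled KdV systems. \emph{J. Phys. A}, 26:2573--2582, 1993.

\bibitem[MB04]{MB04}
G.~Mar\'\i\ Beffa.
Poisson brackets associated to invariant evolutions of Riemannian curves.
\emph{Pacific J. Math.}, 215:357--380, 2004.

\bibitem[MSW02]{MSW02}
G.~Mar\'\i\ Beffa, J.~A. Sanders and J.~P. Wang.
Integrable systems in three-dimensional Riemannian geometry.
\emph{J. Nonlinear Sci.}, 12:143--167, 2002.

\bibitem[Olv93]{Olv93}
P.~J. Olver.
\emph{Applications of Lie Groups to Differential Equations}.
Springer, New York, second edition, 1993.

\bibitem[SW03]{SW03}
J.~A. Sanders and J.~P. Wang.
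Integrable systems in \(n\)-dimensional Riemannian geometry.
arXiv:math/0301212, 2003.

\bibitem[TT01]{TT01}
C.-L. Terng and G.~Thorbergsson.
Completely integrable curve flows on adjoint orbits.
arXiv:math/0108154, 2001.

\bibitem[ZC02]{ZC02}
D.-J. Zhang and D.-Y. Chen.
Hamiltonian structure of discrete soliton systems.
\emph{J. Phys. A}, 35:7225--7241, 2002.

\bibitem[ZC10]{ZC10}
D.-J. Zhang and S.-T. Chen.
Symmetries for the Ablowitz--Ladik hierarchy: I. Four-potential case.
arXiv:1004.0751, 2010.

\end{thebibliography}
\end{document}
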